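\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremV}{Theorem V}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\title{Discriminants of multiply monogenic orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An order $\OO$ in a number field $K$ is $k$ times monogenic if $\OO=\Z[\al]$ for at
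least $k$ numbers $\al$, counted up to sign and translation by integers.
B\'erczes, Evertse and Gy\H{o}ry proved that a fixed field $K$ of degree $d\geq 3$
has only finitely many three times monogenic orders. Their proof gives no bound
for these orders. We show that each of them satisfies
$|D(\OO)|\leq c(d)|D_K|^{Cd}$, where $C$ is an absolute constant, and that in
every degree the exponent is best possible apart from the value of $C$.
We obtain the same bound for the exceptional orders in their classification of two
times monogenic orders, and for those in Evertse's theorem on rational
monogenizations. The Diophantine input is Vojta's truncated height inequality,
which was recently proved. With the announced effective form of that inequality,
$c(d)$ is computable, and all these orders can be determined.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We first describe our results for the ground ring $\Z$. Versions over rings of
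$S$-integers follow in Section \ref{s3}.

Let $K$ be a number field of degree $d$ and discriminant $D_K$, and let $\OO$ be an
order in $K$, of discriminant $D(\OO)$. Two solutions $\al,\be$ of
\begin{equation}\label{e1.1}
\Z[\al]=\OO\quad\text{in }\al\in\OO
\end{equation}
are \emph{$\Z$-equivalent} if $\be\pm\al\in\Z$ for one choice of the sign.
Gy\H{o}ry \cite{Gy} showed that \eqref{e1.1} has finitely many solutions up to
$\Z$-equivalence and gave an algorithm to find them. Evertse and Gy\H{o}ry
\cite{EG85} bounded their number in terms of $d$. The later history is told in the
survey \cite{EG24}.

\medskip\noindent
{\bf Definition.} The order $\OO$ is \emph{$k$ times monogenic} if \eqref{e1.1} has
$k$ solutions, no two of which are $\Z$-equivalent.
\medskip

B\'erczes, Evertse and Gy\H{o}ry \cite[Theorem 1.1]{BEG} proved that if $d\geq 3$,
then only finitely many orders in $K$ are three times monogenic. As they point out,
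their method cannot find these orders. It also says nothing about how large the
orders may become when $K$ varies. Our main result is a bound that holds for all
fields at once.

\begin{theorem}\label{T1.1}
There are an absolute constant $C$ and numbers $c(d)$, depending only on $d$, with
the following property. If $K$ is a number field of degree $d\geq 3$, then every three
times monogenic order $\OO$ in $K$ satisfies
\begin{equation}\label{e1.2}
|D(\OO)|\leq c(d)\,|D_K|^{Cd}.
\end{equation}
\end{theorem}

At the end of this section we show that for no $d\geq 3$ can the exponent $Cd$ be
replaced by a number smaller than $(d-1)/2$.

There is no such bound for two times monogenic orders, because of two families found
in \cite{BEG}. An order $\OO=\Z[\al]=\Z[\be]$ is of {\bf type I} if $\al,\be$ can be
chosen with
\[
\be=\frac{a_1\al+a_2}{a_3\al+a_4},\qquad
\begin{pmatrix}a_1&a_2\\a_3&a_4\end{pmatrix}\in\GL(2,\Z),\quad a_3\neq 0.
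\]
It is of {\bf type II} if $d=4$ and $\al,\be$ can be chosen with $\be=f(\al)$ and
$\al=g(\be)$, where $f,g\in\Z[X]$ have degree $2$. We say that $K$ is
\emph{$m$ times transitive} if the Galois group of its normal closure acts
$m$-transitively on the embeddings of $K$.

\begin{theorem}\label{T1.2}
Let $K$ be a four times transitive number field of degree $d\geq 4$, or a quartic field
with Galois group $A_4$. Then every two times monogenic order in $K$ is of type I, is
of type II, or satisfies \eqref{e1.2}.
\end{theorem}

For a fixed field, the finiteness of the set of orders of neither type is due to
B\'erczes, Evertse and Gy\H{o}ry \cite[Theorem 1.2]{BEG}. Quartic fields with group
other than $S_4$ are treated by Akhtari and Shumaker \cite{AS}.

Evertse \cite{Ev} extended the theory to non-integral $\al$. If $K=\Q(\al)$, put
\[
M_\al:=\Z+\Z\al+\cdots+\Z\al^{d-1},\qquad
\Z_\al:=\{\xi\in K:\ \xi M_\al\subseteq M_\al\}.
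\]
The order $\Z_\al$ equals $\Z[\al]$ when $\al$ is integral, and it depends only on the
orbit of $\al$ under the fractional linear action of $\GL(2,\Z)$. An orbit with
$\Z_\al=\OO$ is a \emph{rational monogenization} of $\OO$.

\begin{theorem}\label{T1.3}
Let $\OO$ be an order in a number field $K$ of degree $d\geq 4$. Then \eqref{e1.2} holds
in each of the following cases:
\\[0.1cm]
{\bf (i)} $\OO$ has at least three rational monogenizations;
\\[0.1cm]
{\bf (ii)} $d\geq5$, $K$ is five times transitive, and $\OO$ has at least two rational
monogenizations.
\end{theorem}

For fixed $K$, Evertse \cite[Theorem 1.1]{Ev} proved ineffectively that there are
finitely many such orders in case (i) with $d=4$ and in case (ii).

The only deep result that we use is Vojta's truncated height inequality for points of
bounded degree. It was conjectured in \cite{Vo} and proved in 2026 \cite{OAI}; we state
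it as Theorem V in Section \ref{s4}. We take it as a black box, and a reader who prefers
to regard so recent a result as a hypothesis should read our theorems as conditional on
it. Some input of this kind is needed: we show in Section \ref{s3} that the $S$-integral
version of Theorem \ref{T1.1} contains a polynomial $abc$ inequality.

An effective form of Theorem V has been announced as well \cite{Eff}. Given that form,
our proofs make $c(d)$ computable. Since the orders in $K$ of bounded discriminant and
their generators can be listed, one then has an algorithm for the exceptional orders
in \cite[Theorems 1.1, 1.2]{BEG} and \cite[Theorem 1.1]{Ev}. We do not determine the best
value of $C$. Nor do we answer Gy\H{o}ry's question whether the number of classes of
solutions of \eqref{e1.1} is bounded by a polynomial in $d$ for \emph{every} order.

Three points have to be settled to obtain an exponent of the right order. First,
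Vojta's inequality has an exceptional set that depends on the degree. In Section
\ref{s4} we remove it, with a constant that does not depend on the degree. Second, we
apply unit equations only to sets of at most five conjugates. This is done in Sections
\ref{s6}--\ref{s8}. There a short argument with representations of $A_4$ takes the
place of the case analysis in \cite[\S8]{BEG}. Third, we need to pass from heights of
units to $D(\OO)$. The corresponding step in \cite{BEG}, Lemma 7.2, gives no estimate;
we replace it in Section \ref{s5} by a divisibility relation. Section \ref{s2} contains
some applications.

\medskip
We close with the examples promised above. Let $d\geq 3$, $m:=d-2$, and
\[
F_t(X):=X(X^m-1)(X-t)-1.
\]
As a polynomial in $t$ this is linear with coprime coefficients. By Hilbert's
irreducibility theorem, $F_t$ is therefore irreducible for infinitely many positive
integers $t$. For such $t$, let $z$ be a root, $K:=\Q(z)$ and $\al:=z^m$.

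Let $t\to\infty$. One root of $F_t$ is asymptotic to $t$, one tends to $0$, and the others
tend to the $m$-th roots of unity. Hence $|D_K|\leq|D(F_t)|\ll_d t^{2d-2}$. Now
$\al-1=1/(z(z-t))$. So one conjugate of $\al$ is asymptotic to $t^m$, one tends to $0$,
and the others are $1-(\zeta^{-1}+o(1))/t$ with $\zeta^m=1$. In particular $K=\Q(\al)$
for large $t$, and
\[
|D(\Z[\al])|\asymp_d t^{2m(d-1)-m(m-1)}=t^{(d-2)(d+1)}\geq t^{(d-1)^2}.
\]
Both $\al$ and $1-\al$ are units, so
$\Z[\al]=\Z[1/\al]=\Z[1/(1-\al)]$. An equivalence between two of these generators would
give an equation of degree at most $2$ for $\al$. Thus the orders $\Z[\al]$ are three
times monogenic, and they violate \eqref{e1.2} with any exponent less than $(d-1)/2$.

\section{Applications}\label{s2}

For binary forms with a fixed splitting field, Evertse and Gy\H{o}ry \cite{EG89} showed
that up to equivalence only finitely many Thue equations have more than two solutions.
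Theorem \ref{T1.1} bounds the exceptions.

\begin{corollary}\label{C2.1}
Let $F\in\Z[X,Y]$ be an irreducible binary form of degree $d\geq3$, and let $K$ be
generated by a root $\al$ of $F(X,1)$. If $|D(F)|>c(d)|D_K|^{Cd}$, then $|F(x,y)|=1$ has
at most two solutions $\pm(x,y)$ in $\Z^2$.
\end{corollary}

\begin{proof}
We may assume that $F(1,0)=\pm1$, so that $D(F)=D(\Z[\al])$. For a solution $(x,y)$,
choose $a,b\in\Z$ with $ax+by=1$ and put $\be:=(a\al+b)/(x-y\al)$. The denominator is a
unit of $\Z[\al]$. Hence $\be$ lies in $\Z[\al]$ and has the same discriminant as $\al$,
so it generates $\Z[\al]$. As $d\geq3$, non-proportional solutions give inequivalent
generators.
\end{proof}

Two primitive irreducible polynomials in $\Z[X]$ are Hermite equivalent if they have
roots $\al,\be$ generating the same field $K$, with $M_\be=\lambda M_\al$ for some
$\lambda\in K^*$; see \cite{BEGRS}. In that case $\Z_\al=\Z_\be$, and the discriminant of
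this order is that of the polynomials. So Theorem \ref{T1.3} gives the following.

\begin{corollary}\label{C2.2}
Let $f\in\Z[X]$ be primitive and irreducible of degree $d\geq4$, with root field $K$, and
suppose that $|D(f)|>c(d)|D_K|^{Cd}$. Then the Hermite equivalence class of $f$ consists
of at most two $\GL(2,\Z)$-classes, and of only one if $K$ is five times transitive.
\end{corollary}

Finally, a basis of a canonical number system for $\OO$ solves \eqref{e1.1}. Hence
\eqref{e1.2} also holds for the three times CNS orders of \cite[Corollary 2.1]{BEG}.

\section{Results over rings of $S$-integers}\label{s3}

Let $L$ be a number field, $S$ a finite set of prime ideals of $L$, and $A$ the ring of
$S$-integers. Let $Q$ be the product of the rational primes below $S$, with $Q=1$ if $S$
is empty. Let $K$ be an extension of $L$, and put
\[
d:=[K:L]\geq 3,\qquad N:=[K:\Q].
\]
We consider rings $\OO=A[\al]$, where $\al$ is integral over $A$ and $K=L(\al)$. We write
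$D_S(\OO)$ for the index in $A$ of the ideal generated by the discriminant
$D_{K/L}(\al)$. Two generators $\al,\be$ of $\OO$ are \emph{$A$-equivalent} if
$\be=u\al+a$ with $u\in A^*$ and $a\in A$. The term $k$ times monogenic now refers to
$A$-equivalence.

\begin{theorem}\label{T3.1}
There are an absolute constant $C$ and numbers $c(N)$, depending only on $N$, such that
every three times monogenic $A$-order $\OO$ in $K$ satisfies
\begin{equation}\label{e3.1}
D_S(\OO)\leq c(N)\big(|D_K|\,Q^N\big)^{Cd}.
\end{equation}
\end{theorem}

As in \cite[\S3]{BEG}, types I and II are defined by replacing $\GL(2,\Z)$ with
$\GL(2,L)$ and $\Z[X]$ with $A[X]$. Transitivity now refers to the Galois group over $L$.

\begin{theorem}\label{T3.2}
Suppose that $d\geq4$ and $K$ is four times transitive over $L$, or that $d=4$ and the
Galois group is $A_4$. Then every two times monogenic $A$-order in $K$ is of type I, is of
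type II, or satisfies \eqref{e3.1}.
\end{theorem}

For $A=\Z$ the two definitions of type I coincide, by \cite[Lemma 6.4]{BEG}. So Theorems
\ref{T1.1} and \ref{T1.2} are special cases of Theorems \ref{T3.1} and \ref{T3.2}.

\medskip\noindent
{\bf Remark.} The cubic case of Theorem \ref{T3.1} implies a polynomial $abc$ inequality.
Let $x+y=z$ in coprime positive integers, with $z$ even. By Euler's theorem on sums of
two cubes, we may assume that $u:=x/z$ is not a cube. Take
\[
A=\Z[1/xyz],\qquad \theta=\sqrt[3]{u},\qquad K=\Q(\theta),\qquad \al=\theta+\theta^{-1}.
\]
Both $\al-2=(1-\theta)^2/\theta$ and $\al+1=(1+\theta+\theta^2)/\theta$ are units of
$A[\al]$. So $\al$, $1/(\al-2)$ and $1/(\al+1)$ are three inequivalent generators. The
discriminant of $\al$ is $-27(1-u^2)^2/u^2$, and $x+z$ is prime to $xyz$. Hence
$D_S(A[\al])\geq(x+z)^2$. Since $|D_K|\leq27Q^2$, the bound \eqref{e3.1} shows that $z$ is
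at most a constant times a fixed power of the radical $Q$ of $xyz$.

\section{Unit equations in fields of bounded degree}\label{s4}

All heights are absolute and logarithmic. We write $h$ for the Weil height on $\Qb$, and
for a number field $E$ we put $\delta(E):=\log|D_E|/[E:\Q]$. Recall that
\begin{equation}\label{e4.1}
\delta(E_1)\leq\delta(E_1E_2)\leq\delta(E_1)+\delta(E_2).
\end{equation}

Let $X$ be a smooth projective variety over a number field $k$, and $B$ a reduced divisor
on $X$ with simple normal crossings. Fix a projective model of $X$ over the integers of
$k$. For an algebraic point $P$ outside $B$, put
\[
N^{(1)}(B,P):=\frac{1}{[k(P):\Q]}\sum_{\mathfrak P}\log \mathrm{N}\mathfrak P,
\]
where $\mathfrak P$ runs over the primes of $k(P)$ at which $P$ meets the closure of $B$.

\begin{theoremV}[{\cite[Theorem A]{OAI}}]
Let $H$ be an ample divisor on $X$, and let $r\geq1$, $\epsilon>0$. There are a proper
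closed subset $Z\supseteq B$ of $X$ and a constant $c$ such that
\[
h_{K_X+B}(P)\leq N^{(1)}(B,P)+\delta(k(P))+\epsilon\,h_H(P)+c
\]
for all $P\in X(\Qb)\setminus Z$ with $[k(P):k]\leq r$.
\end{theoremV}

We need the following consequence. What matters is that there is no exceptional set, and
that the coefficient of $\delta(E)$ does not depend on $r$.

\begin{proposition}\label{P4.1}
For $m\geq2$ and $r\geq1$ there is $c_1(m,r)\geq0$ with the following property. Let $E$ be
a number field of degree at most $r$, and $Q$ a positive integer. Let
$x_1,\dots,x_m\in E^*$ be units at all primes not dividing $Q$. Suppose that
$x_1+\cdots+x_m=0$ and that no proper non-empty subsum vanishes. Then
\begin{equation}\label{e4.2}
\max_{i,j}h(x_i/x_j)\leq 2m^3\big(\delta(E)+\log Q\big)+c_1(m,r).
\end{equation}
\end{proposition}

We shall apply Theorem V to subvarieties of a hyperplane. The next lemma bounds their
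logarithmic canonical classes from below, uniformly. Its proof adapts the Wronskian
argument of Brownawell and Masser \cite{BM} and Voloch \cite{Vol}.

\begin{lemma}\label{L4.2}
Let $X,B$ be as above, considered over $\Qb$, with $q:=\dim X\geq1$. Let $t_1,\dots,t_q$
be algebraically independent units on $X\setminus B$. Let $W$ be the zero divisor of
\[
\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_q}{t_q}\in H^0(X,K_X+B).
\]
Let $f_0,\dots,f_s$ be units on $X\setminus B$ with sum $0$, such that $f_1,\dots,f_s$ are
linearly independent over $\Qb$. Then $f_0/f_1$ is a quotient of two global sections of
$\OO_X(s(s-1)W)$.
\end{lemma}

\begin{proof}
The derivations $\partial_i:=t_i\,\partial/\partial t_i$ of $F:=\Qb(X)$ commute, and their
common constants are $\Qb$. Let $V_j\subseteq F^s$ be the $F$-span of the vectors
$(\partial^\mu f_1,\dots,\partial^\mu f_s)$, where $\mu$ runs over the multi-indices with
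$|\mu|\leq j$. Suppose that $V_j=V_{j+1}$. Then $V_j$ is stable under all $\partial_i$, so
its reduced echelon basis has constant entries. As the $f_i$ satisfy no linear relation
over $\Qb$, this forces $V_j=F^s$. So $\dim V_j$ increases until it reaches $s$, and there
are $\mu_1,\dots,\mu_s$ with $|\mu_j|\leq j-1$ and
$\det(\partial^{\mu_j}f_i)_{1\leq i,j\leq s}\neq0$. For $l=0,1$ put
\[
G_l:=\det\Big(\frac{\partial^{\mu_j}f_i}{f_i}\Big)_{0\leq i\leq s,\ i\neq l;\ 1\leq j\leq s}.
\]
Since $f_0=-f_1-\cdots-f_s$, we have $G_0G_1\neq0$ and $f_0/f_1=-G_0/G_1$.

It remains to bound the poles of $G_l$. Let $\Gamma$ be a prime divisor of $X$, with local
ring $R$ and uniformizer $\pi$, and let $w$ be its multiplicity in $W$. By Cramer's rule,
$\pi^w\partial_i$ lies in the dual of the free $R$-module $\Omega^1_X(\log B)_\Gamma$. This
module contains $dg$ for $g\in R$, and $df/f$ for each unit $f$ on $X\setminus B$.
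Hence $\pi^w\partial_i$ maps $R$ into $R$, and $\ord_\Gamma(\partial_if/f)\geq-w$. For
$g=\partial^\mu f/f$ we have
\[
\frac{\partial_i\partial^\mu f}{f}=\partial_ig+g\,\frac{\partial_if}{f}.
\]
If $w=0$, it follows that all $\partial^\mu f/f$ lie in $R$. If $w\geq1$, then $\partial_i$
lowers $\ord_\Gamma$ by at most $w+1\leq2w$. In both cases
$\ord_\Gamma(\partial^\mu f/f)\geq-2w|\mu|$. Therefore $\ord_\Gamma G_l\geq-s(s-1)w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4.1}]
View a solution as a point $P$ of the variety $U\subset\PP^{m-1}$ given by
$x_1+\cdots+x_m=0$ and $x_1\cdots x_m\neq0$. Normalize $x_m=1$, and write $\eta(P)$ for the
left side of \eqref{e4.2}. Let $V$ be an irreducible closed subvariety of $U$ over $\Qb$.
We prove by induction on $\dim V$ that \eqref{e4.2} holds for the solutions in $V$, with a
constant depending on $V$ and $r$. The proposition is the case $V=U$.

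If $\dim V=0$ there is nothing to prove. Otherwise, by the induction hypothesis, it is
enough to treat the solutions in some dense open subset of $V$ that depends only on $V$
and $r$. We shrink this subset freely below. The $O(1)$ terms depend only on $V$ and $r$.
We may assume that no proper subsum vanishes identically on $V$.

By resolution of singularities, there is a birational morphism from a smooth projective
variety $X$ to the closure of $V$, such that the reduced preimage $B$ of the coordinate
hyperplanes has simple normal crossings. Fix a number field $k$ over which all this is
defined, and identify a dense open subset of $V$ with one of $X$. The $x_i$ are units on
$X\setminus B$ and generate the function field. Choose a transcendence basis among them,
and let $W\sim K_X+B$ be the corresponding divisor from Lemma \ref{L4.2}. The height $h_W$
is bounded below outside $W$.

Call two indices $i\neq j$ linked if the functions $x_i,x_j$ belong to a minimal linearly
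dependent subfamily of $x_1,\dots,x_m$. After multiplication by non-zero constants, such a
subfamily satisfies the hypothesis of Lemma \ref{L4.2}. So for linked $i,j$ we have
\[
h\big((x_i/x_j)(P)\big)\leq m^2h_W(P)+O(1)
\]
on a dense open set. The graph of linked indices is connected. Indeed, every linear
relation among the $x_i$ is a sum of relations with minimal support, so the subsum of
$x_1+\cdots+x_m$ over any connected component vanishes on $V$. Consequently
\begin{equation}\label{e4.3}
\eta(P)\leq m^3h_{K_X+B}(P)+O(1).
\end{equation}

Outside a finite set of primes depending only on the model, a point at which all $x_i$ are
units does not meet $B$. Hence $N^{(1)}(B,P)\leq\log Q+O(1)$ for our solutions. Since
$k(P)\subseteq kE$, we have $[k(P):k]\leq r$, and $\delta(k(P))\leq\delta(E)+O(1)$ by
\eqref{e4.1}. Fix an ample divisor $H$. As the $x_i$ generate the function field, there is
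$\gamma>0$ with $h_H(P)\leq\gamma\,\eta(P)+O(1)$ on a dense open set. Now apply Theorem V
with $\epsilon=1/(2m^3\gamma)$. Outside $Z$, inequality \eqref{e4.3} becomes
\[
\eta(P)\leq m^3\big(\log Q+\delta(E)\big)+\tfrac12\eta(P)+O(1).
\]
This completes the induction.
\end{proof}

\noindent
{\bf Remark.} The induction visits finitely many varieties $V$. Resolution of singularities,
decomposition into irreducible components and the comparisons of heights used above are all
effective. So if $Z$ and $c$ in Theorem V are computable, then so is $c_1(m,r)$. All later
steps are effective.

\section{Other auxiliary results}\label{s5}

From now on we use the notation of Section \ref{s3}. A \emph{unit} is a unit of the integral
closure of $A$ in $\Qb$. Put
\[
\Delta:=\delta(K)+\log Q+1+\max_{2\leq m\leq12}c_1(m,N^5).
\]
Constants implied by $\ll$ are absolute. We say that $x$ is \emph{small} if
$h(x)\ll\Delta$. Conjugates of small numbers are small. So is a number obtained from small
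numbers by an absolutely bounded number of field operations, and so is a number with a
small non-zero power. To prove \eqref{e3.1} it suffices to show that
\begin{equation}\label{e5.1}
\log D_S(\OO)\ll dN\Delta .
\end{equation}

Every vanishing sum of non-zero terms can be partitioned into minimal vanishing subsums.
We call the parts of such a partition \emph{blocks}. Each block has at least two terms.

\begin{lemma}\label{L5.1}
Consider a vanishing sum of at most twelve non-zero terms. Suppose that the quotients of the
terms are units, all lying in one compositum of at most five conjugates of $K$. Then the
quotient of two terms in the same block is small.
\end{lemma}

\begin{proof}
The compositum $E$ has degree at most $N^5$, and $\delta(E)\leq5\delta(K)$ by \eqref{e4.1}.
Divide the block by one of its terms and apply Proposition \ref{P4.1}.
\end{proof}

For $\al\in K$, denote by $\al_1,\dots,\al_d$ its images under the $L$-embeddings of $K$ in
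$\Qb$. If $K=L(\al)=L(\be)$, put
\[
\ve_{ij}=\ve_{ji}:=\frac{\be_i-\be_j}{\al_i-\al_j},\qquad
\rho_{ijkl}:=\frac{\ve_{ik}\ve_{jl}}{\ve_{jk}\ve_{il}}
\]
for distinct indices. The number $\rho_{ijkl}$ is the quotient of a cross ratio of the
$\be$'s by the same cross ratio of the $\al$'s. So it is unchanged if a fractional linear map
is applied to either tuple.

For non-zero $x$ in a finite extension $E$ of $L$, put
\[
\nu(x):=\frac1{[E:\Q]}\sum_{\mathfrak P}\ord_{\mathfrak P}(x)\log\mathrm N\mathfrak P,
\]
where $\mathfrak P$ runs over the primes of $E$ not above $S$. This does not depend on $E$. The
function $\nu$ is additive on products, vanishes on units, and is non-negative on numbers
integral over $A$. Further, $\nu(x)\leq h(x)$.

Parts (i) and (ii) of the next lemma are in \cite[\S6]{BEG}.

\begin{lemma}\label{L5.2}
Let $\OO=A[\al]=A[\be]$ be an $A$-order in $K$.
\\[0.1cm]
{\bf (i)} The $\ve_{ij}$ are units.
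\\[0.1cm]
{\bf (ii)} If the points $(\al_i,\be_i)$, $1\leq i\leq d$, are collinear, then $\al,\be$ are
$A$-equivalent.
\\[0.1cm]
{\bf (iii)} If $\al,\be$ are not $A$-equivalent and all $\ve_{ik}/\ve_{jk}$ are small, then
\eqref{e5.1} holds.
\end{lemma}

\begin{proof}
Write $\be=f(\al)$ with $f\in A[X]$. The divided differences of $f$ are polynomials over $A$.
Hence $\ve_{ij}$ and $(\ve_{ik}-\ve_{jk})/(\al_i-\al_j)$ are integral over $A$. By symmetry so
is $\ve_{ij}^{-1}$, which gives (i).

If $\be_i=u\al_i+a$ for all $i$, then $u,a$ are uniquely determined, so they are Galois
invariant and lie in $L$. By (i) we have $u\in A^*$, and then $a\in A$. This gives (ii).

For (iii), let $i\neq j$. By (ii), some point $(\al_k,\be_k)$ is off the line through
$(\al_i,\be_i)$ and $(\al_j,\be_j)$. Then $\ve_{ik}\neq\ve_{jk}$, and so
\[
\nu(\al_i-\al_j)\leq\nu(\ve_{ik}-\ve_{jk})=\nu\Big(\frac{\ve_{ik}}{\ve_{jk}}-1\Big)\ll\Delta .
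\]
Now \eqref{e5.1} follows from $\log D_S(\OO)=[L:\Q]\sum_{i\neq j}\nu(\al_i-\al_j)$.
\end{proof}

We need the analogue for the orders $\Z_\al$. Parts (i) and (ii) are in \cite[\S2]{Ev}.

\begin{lemma}\label{L5.3}
Let $A=\Z$, $d\geq4$, and let $\OO=\Z_\al=\Z_\be$ be an order in $K$.
\\[0.1cm]
{\bf (i)} The $\rho_{ijkl}$ are units.
\\[0.1cm]
{\bf (ii)} If a fractional linear map over $\Qb$ sends $\al_i$ to $\be_i$ for all $i$, then
$\al,\be$ lie in the same $\GL(2,\Z)$-orbit.
\\[0.1cm]
{\bf (iii)} If $\al,\be$ lie in different orbits and all $\rho_{ijkl}$ are small, then
$\log|D(\OO)|\ll d^2\Delta$.
\end{lemma}

\begin{proof}
We prove (iii), and recover (i) on the way. Let $R$ be a valuation ring of $\Qb$ above a
rational prime. We identify $K\otimes_\Z R$ with $\Qb^{\,d}$ through the embeddings of $K$.
The residue field of $R$ is infinite. So there is
$\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)\in\GL(2,R)$ such that all
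the numbers $\al_i':=(a_1\al_i+a_2)/(a_3\al_i+a_4)$ lie in $R$. Put
$\al':=(\al'_1,\dots,\al'_d)$. The module $M_\al\otimes R$ consists of the values at $(\al,1)$
of the binary forms of degree $d-1$ over $R$. Hence it equals $(a_3\al+a_4)^{d-1}R[\al']$.
Since $R$ is flat over $\Z$, its ring of multipliers is $\OO\otimes R$. Thus
$\OO\otimes R=R[\al']$, and
\begin{equation}\label{e5.2}
D(\OO)R=\prod_{i\neq j}(\al_i'-\al_j')R .
\end{equation}
In the same way $\OO\otimes R=R[\be']$. Define $\ve'_{ij}$ from $\al',\be'$. As in the
previous proof, $\ve'_{ij}\in R^*$ and $\ve'_{ik}\equiv\ve'_{jk}$ modulo $\al_i'-\al_j'$. Since
$\rho_{ijkl}$ may be computed from the $\ve'_{ij}$, we obtain
\begin{equation}\label{e5.3}
\rho_{ijkl}\in R^*,\qquad \rho_{ijkl}-1\in(\al_i'-\al_j')R .
\end{equation}

Let $i\neq j$. Suppose that $\rho_{ijkl}=1$ for all $k,l$. After moving both
$(\al_i,\al_j)$ and $(\be_i,\be_j)$ to $(0,\infty)$, the remaining entries of the two tuples
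are then proportional, contrary to (ii). So we can choose $k,l$ with
$\theta_{ij}:=\rho_{ijkl}-1\neq0$. By \eqref{e5.2} and \eqref{e5.3}, the number
$D(\OO)^{-1}\prod_{i\neq j}\theta_{ij}$ lies in every $R$, so it is an algebraic integer.
Therefore $\log|D(\OO)|\leq\sum_{i\neq j}\nu(\theta_{ij})\ll d^2\Delta$.
\end{proof}

The last lemma of this section is a form of Desargues' involution theorem. It plays the role
of identity (8.4) of \cite{BEG}. For six numbers $\sigma_{ij}=\sigma_{ji}$, where
$1\leq i<j\leq4$, put
\begin{gather*}
s_1:=\sigma_{12}+\sigma_{34},\qquad s_2:=\sigma_{13}+\sigma_{24},\qquad
s_3:=\sigma_{14}+\sigma_{23},\\
p_1:=\sigma_{12}\sigma_{34},\qquad p_2:=\sigma_{13}\sigma_{24},\qquad
p_3:=\sigma_{14}\sigma_{23},\\
\Phi(\sigma):=s_1(p_2-p_3)+s_2(p_3-p_1)+s_3(p_1-p_2).
\end{gather*}
The polynomial $\Phi$ is a sum of twelve distinct monomials of degree $3$, with coefficients
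$\pm1$.

\begin{lemma}\label{L5.4}
Let $(a_i,b_i)$, $1\leq i\leq4$, be points of $\Qb^{\,2}$ with distinct $a_i$, and let
$\sigma_{ij}:=(b_i-b_j)/(a_i-a_j)$.
\\[0.1cm]
{\bf (i)} We have $\Phi(\sigma)=0$.
\\[0.1cm]
{\bf (ii)} If $s_1=s_2=0$ and $p_1\neq p_2$, then the vectors $(a_i^2)_i$ and $(b_i^2)_i$ are
linear combinations of $(1)_i$, $(a_i)_i$ and $(b_i)_i$.
\end{lemma}

\begin{proof}
Put $\ell_{ij}:=Y-b_i-\sigma_{ij}(X-a_i)$. The polynomials $g_1:=\ell_{12}\ell_{34}$,
$g_2:=\ell_{13}\ell_{24}$ and $g_3:=\ell_{14}\ell_{23}$ vanish at the four points. The
quadratic part of $g_m$ is $Y^2-s_mXY+p_mX^2$, and $\Phi(\sigma)$ is the determinant with rows
$(1,s_m,p_m)$. If the points are collinear, these rows are equal. If not, the polynomials of
degree at most $2$ that vanish at the points form a space of dimension $2$, so the $g_m$ are
linearly dependent. This proves (i). For (ii), the quadratic parts of $g_1-g_2$ and of
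$p_1g_2-p_2g_1$ are $(p_1-p_2)X^2$ and $(p_1-p_2)Y^2$.
\end{proof}

\section{Proof of Theorem \ref{T3.1}}\label{s6}

For a tuple $\ba=(a_1,\dots,a_n)$ of $n\geq3$ distinct algebraic numbers and distinct indices
$i,j,k$, define the \emph{ratio}
\[
r_{ijk}(\ba):=\frac{a_i-a_j}{a_i-a_k}.
\]
Two tuples \emph{agree} on a set $I$ of indices if their ratios with indices in $I$ are equal.
Equivalently, their entries indexed by $I$ correspond under an affine map. The six ratios on a
triple are fractional linear functions of one another. So on a triple, both agreement and
smallness can be tested on a single ratio.

Throughout this section, $\ba,\bb,\bc$ are three such tuples with the following property:
\begin{equation}\label{e6.1}
\begin{array}{l}
\text{for each triple $I$, the numbers $r_{ijk}(\bb)/r_{ijk}(\ba)$ and $r_{ijk}(\bc)/r_{ijk}(\ba)$ with}\\
\text{$\{i,j,k\}=I$ are units in one compositum of at most five conjugates of $K$.}
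\end{array}
\end{equation}
We call a set $I$ \emph{separating} if no two of $\ba,\bb,\bc$ agree on it. We shall show that
the ratios on a separating set are small, first for three indices, then for four, and then for
any number. For three indices we use the determinant introduced by Evertse, Gy\H{o}ry, Stewart
and Tijdeman \cite{EGST}.

\begin{lemma}\label{L6.1}
If $\{1,2,3\}$ is separating, then the ratios of $\ba,\bb,\bc$ on it are small.
\end{lemma}

\begin{proof}
The rows of the matrix
\[
\begin{pmatrix}
a_2-a_3&a_3-a_1&a_1-a_2\\
b_2-b_3&b_3-b_1&b_1-b_2\\
c_2-c_3&c_3-c_1&c_1-c_2
\end{pmatrix}
\]
have sum $0$. So its determinant gives a relation $\sum_{\pi\in S_3}\sgn(\pi)t_\pi=0$, where
each $t_\pi$ is a product of three entries. If $\pi,\pi'$ have opposite signs, they differ by a
transposition, and $t_\pi/t_{\pi'}$ is the quotient of corresponding ratios of two of the
tuples. Every such quotient arises in this way. Hence Lemma \ref{L5.1} applies, by
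\eqref{e6.1}. Further, $t_\pi\neq t_{\pi'}$ for permutations of opposite signs, since the
triple is separating.

It follows that a block with two terms consists of two permutations of the same sign. As there
are three even permutations, there cannot be three blocks. If there is one block, all
$t_\pi/t_{\pi'}$ are small. Suppose that there are two blocks $J,J'$, with $|J|\in\{2,3\}$. In
either case $s:=\sum_{\tau\in J}\sgn(\tau)\neq0$. The product of the $t_\tau$ over the even
permutations equals that over the odd ones. So for $\pi\in J$ and $\pi'\in J'$,
\[
\Big(\frac{t_{\pi'}}{t_\pi}\Big)^{s}
=\prod_{\tau\in J}\Big(\frac{t_\tau}{t_\pi}\Big)^{\sgn(\tau)}
\prod_{\tau\in J'}\Big(\frac{t_\tau}{t_{\pi'}}\Big)^{\sgn(\tau)}.
\]
The right side is small, so again all quotients of terms are small.

In particular $u:=r_{123}(\bb)/r_{123}(\ba)$ and $v:=r_{321}(\bb)/r_{321}(\ba)$ are small.
Put $x:=r_{123}(\ba)$. From $r_{123}+r_{321}=1$ we get $ux+v(1-x)=1$. Here $u\neq v$, because
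otherwise $u=1$. So $x=(1-v)/(u-v)$ is small. The same argument applies to $\bb$ and $\bc$.
\end{proof}

Ratios are invariant under affine maps. So in the next two proofs, after numbering the indices
suitably, we normalize
\begin{equation}\label{e6.2}
a_1=b_1=c_1=0,\qquad a_2=b_2=c_2=1.
\end{equation}
The computation that ends the first of these proofs comes from \cite[Lemma 7.1]{BEG}.

\begin{lemma}\label{L6.2}
If $\{1,2,3,4\}$ is separating, then the ratios of $\ba,\bb,\bc$ on it are small.
\end{lemma}

\begin{proof}
Two tuples that agree on two of the four triples agree on the whole set. So each of the three
pairs of tuples agrees on at most one triple. Hence some triple, say $\{1,2,3\}$, is separating.
Normalize as in \eqref{e6.2}. By Lemma \ref{L6.1}, the distinct numbers $a_3,b_3,c_3$ are small.
It remains to show that $a_4,b_4,c_4$ are small. If a second triple is separating, this follows
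from Lemma \ref{L6.1}.

Otherwise each of the other three triples has its own agreeing pair. After permuting the tuples,
we may assume that $\bb,\bc$ agree on $\{1,2,4\}$, that $\ba,\bb$ agree on $\{1,3,4\}$, and that
$\ba,\bc$ agree on $\{2,3,4\}$. This means that
\[
c_4=b_4=\frac{b_3}{a_3}\,a_4,\qquad (a_4-1)(c_3-1)=(c_4-1)(a_3-1).
\]
Hence
\[
a_4\Big(c_3-1-\frac{b_3}{a_3}(a_3-1)\Big)=c_3-a_3\neq0 .
\]
So $a_4$ is small, and then so are $b_4$ and $c_4$.
\end{proof}

\begin{lemma}\label{L6.3}
If $\{1,\dots,n\}$ is separating, then all ratios of $\ba,\bb,\bc$ are small. The implied
constant does not depend on $n$.
\end{lemma}

\begin{proof}
It suffices to treat the triple $\{1,2,3\}$. Normalize as in \eqref{e6.2}. If $a_3,b_3,c_3$ are
distinct, use Lemma \ref{L6.1}. Suppose that exactly two of them are equal, say $a_3=b_3$. There
is $j$ with $a_j\neq b_j$. Then $\{1,2,3,j\}$ is separating, and we use Lemma \ref{L6.2}.

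Now let $a_3=b_3=c_3$. If $a_j,b_j,c_j$ are distinct for some $j$, then $\{1,2,3,j\}$ is again
separating. So assume that for each $j$ at least two of them are equal. The tuples are pairwise
different. After permuting the tuples and the indices $4,\dots,n$, we may first assume that
$a_4=c_4\neq b_4$. There is another index, say $5$, with $a_5\neq c_5$. After interchanging
$\ba$ and $\bc$ if necessary, we have $a_5=b_5\neq c_5$.

Two tuples that are equal at two indices of a set agree on that set only if they are equal on all
of it. So both $\{1,2,4,5\}$ and $\{1,3,4,5\}$ are separating. By Lemma \ref{L6.2}, the ratios
$r_{142}$ and $r_{143}$ of each tuple are small. Hence so is $r_{123}=r_{143}/r_{142}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3.1}]
Let $\al,\be,\gamma$ be pairwise $A$-inequivalent generators of $\OO$, and let $\ba,\bb,\bc$ be
their tuples of conjugates. We have $r_{kij}(\bb)/r_{kij}(\ba)=\ve_{ik}/\ve_{jk}$, and similarly
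for $\bc$. So \eqref{e6.1} holds by Lemma \ref{L5.2}(i), and $\{1,\dots,d\}$ is separating by
Lemma \ref{L5.2}(ii). By Lemma \ref{L6.3}, all $\ve_{ik}/\ve_{jk}$ are small. Now Lemma
\ref{L5.2}(iii) gives \eqref{e5.1}.
\end{proof}

\section{Proof of Theorem \ref{T3.2}}\label{s7}

Let $\OO=A[\al]=A[\be]$, where $\al,\be$ are not $A$-equivalent. We form $s_m$ and $p_m$ as in
Section \ref{s5} from the numbers $\sigma_{ij}=\ve_{ij}$ with $1\leq i<j\leq4$.

\begin{lemma}\label{L7.1}
At least one of the following holds:
\\[0.1cm]
{\bf (i)} $\ve_{ik}/\ve_{jk}$ is small for all distinct $i,j,k\in\{1,2,3,4\}$;
\\[0.1cm]
{\bf (ii)} $p_1=p_2=p_3$;
\\[0.1cm]
{\bf (iii)} $s_1=s_2=s_3=0$.
\end{lemma}

\begin{proof}
Let $e_{ij}=e_{ji}$, $1\leq i<j\leq4$, be the standard basis of $\Q^6$. For
$\lambda\in\Z^6$, write $\ve^\lambda$ for the corresponding monomial in the $\ve_{ij}$. The group
$A_4$ acts on $\Q^6$ by permuting the indices. The subspace of vectors with coordinate sum $0$ is
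$V^+\oplus V^-$, where
\begin{align*}
V^+&:=\{x(e_{12}+e_{34})+y(e_{13}+e_{24})+z(e_{14}+e_{23}):\ x+y+z=0\},\\
V^-&:=\Q(e_{12}-e_{34})+\Q(e_{13}-e_{24})+\Q(e_{14}-e_{23}).
\end{align*}
Both summands are irreducible over $\Q$. Indeed, a $3$-cycle has no rational eigenvalue on the
plane $V^+$. On $V^-$, the Klein four-group acts through three distinct characters, which the
$3$-cycles permute. The summands have different dimensions, so they are the only proper non-zero
invariant subspaces of $V^+\oplus V^-$.

By Lemma \ref{L5.4}(i) we have $\Phi(\ve)=0$. Partition its twelve terms into blocks. Let $T$ be
the set of vectors $\pi(\lambda-\lambda')$, where $\pi\in A_4$ and $\pm\ve^\lambda$,
$\pm\ve^{\lambda'}$ are terms in the same block. By our assumption on $K$, each $\pi\in A_4$ is
induced by an automorphism over $L$. So $\ve^{\pi(\lambda-\lambda')}$ is a conjugate of
$\ve^{\lambda-\lambda'}$. By Lemma \ref{L5.1}, $\ve^\tau$ is therefore small for every
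$\tau\in T$. The span $\Lambda$ of $T$ is a non-zero invariant subspace of $V^+\oplus V^-$.

Suppose that $\Lambda=V^+\oplus V^-$. Then a positive multiple of $e_{ik}-e_{jk}$ is an integral
combination of elements of $T$. Only finitely many sets $T$ can occur, so the coefficients are
absolutely bounded. This gives (i).

For the other cases, note that the exponents in one block are congruent modulo $\Lambda$. So the
terms of $\Phi(\ve)$ with exponent in any one class modulo $\Lambda$ have sum $0$.

Suppose that $\Lambda=V^+$. The four linear forms $\lambda\mapsto\sum_{j\neq i}\lambda_{ij}$ vanish
on $V^+$. On the exponent of a term $\pm\ve_{kl}p_m$, they take the value $2$ for $i\in\{k,l\}$ and
the value $1$ otherwise. So the two terms with a given pair $\{k,l\}$ have sum $0$. Thus
$\ve_{12}(p_2-p_3)=\ve_{13}(p_3-p_1)=0$, which is (ii).

Suppose that $\Lambda=V^-$. The forms $\lambda_{12}+\lambda_{34}$, $\lambda_{13}+\lambda_{24}$ and
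$\lambda_{14}+\lambda_{23}$ vanish on $V^-$. On the exponents of the two terms of $s_lp_m$, the
$l$-th form takes the value $1$, the $m$-th the value $2$, and the third the value $0$. So
$s_lp_m=0$ whenever $l\neq m$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3.2}]
Suppose that alternative (i) holds. If $d\geq5$, every $\ve_{ik}/\ve_{jk}$ is conjugate to
$\ve_{13}/\ve_{23}$. So for every $d$ all these quotients are small, and Lemma \ref{L5.2}(iii) gives
\eqref{e5.1}.

Next suppose that $p_1=p_2$; this includes alternative (ii). Then $(\al_1,\dots,\al_4)$ and
$(\be_1,\dots,\be_4)$ have the same cross ratio. If $d\geq5$, the same follows for any four indices by
transitivity. So there is a fractional linear map sending $\al_i$ to $\be_i$ for all $i$. It is unique,
hence defined over $L$. By Lemma \ref{L5.2}(ii) it is not affine. So $\OO$ is of type I.

There remains alternative (iii) with $p_1\neq p_2$. Suppose that $d\geq5$. Conjugating
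$\ve_{12}=-\ve_{34}$, we get $\ve_{12}=-\ve_{35}$, so $\ve_{34}=\ve_{35}$. By transitivity all $\ve_{ij}$
are then equal, which contradicts $\ve_{12}=-\ve_{34}\neq0$. So $d=4$. By Lemma \ref{L5.4}(ii), the
matrix of conjugates of $1,\al,\al^2,\be$ is singular, so these numbers are linearly dependent over $L$.
As $\be\in A+A\al+A\al^2+A\al^3$, it follows that $\be=f(\al)$ with $f\in A[X]$ of degree at most $2$. The
degree is exactly $2$ by Lemma \ref{L5.2}(ii). In the same way $\al=g(\be)$ with $g\in A[X]$ of degree $2$.
So $\OO$ is of type II.
\end{proof}

\section{Proof of Theorem \ref{T1.3}}\label{s8}

Here $A=\Z$, $Q=1$ and $N=d$. In both parts we move one conjugate to infinity, which turns cross ratios
into ratios. By Lemma \ref{L5.3}(iii), it suffices to show that all $\rho_{ijkl}$ are small.

\medskip\noindent
{\bf (i)} Let $\al,\be,\gamma$ represent three rational monogenizations of $\OO$. Fix $i$, and define tuples
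$\ba,\bb,\bc$, indexed by the $d-1\geq3$ indices $j\neq i$, by
\[
a_j:=\frac1{\al_j-\al_i},\qquad b_j:=\frac1{\be_j-\be_i},\qquad c_j:=\frac1{\gamma_j-\gamma_i}.
\]
A direct computation gives
\[
r_{jkl}(\ba)=\frac{(\al_k-\al_j)(\al_l-\al_i)}{(\al_l-\al_j)(\al_k-\al_i)},\qquad
\frac{r_{jkl}(\ba)}{r_{jkl}(\bb)}=\rho_{ijkl},
\]
and similarly for $\bc$. So \eqref{e6.1} holds by Lemma \ref{L5.3}(i), and the full index set is separating
by Lemma \ref{L5.3}(ii). By Lemma \ref{L6.3}, all $\rho_{ijkl}$ are small.

\medskip\noindent
{\bf (ii)} Let $\al,\be$ represent two rational monogenizations. Define $a_j,b_j$ as above, with $i=5$ and
$1\leq j\leq4$. The slopes of the lines through the points $(a_j,b_j)$ are
\[
\sigma_{jk}=\frac{\ve_{jk}}{\ve_{j5}\ve_{k5}} .
\]
Since $\sigma_{jl}/\sigma_{jk}=\rho_{5jkl}$, all quotients of these slopes are units, and they lie in the
compositum of the first five conjugates of $K$. Apply Lemma \ref{L5.1} to two terms in one block of
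$\Phi(\sigma)=0$. We obtain a small non-trivial monomial of degree $0$ in the $\sigma_{jk}$, with absolutely
bounded exponents. Write it as a monomial $\ve^\lambda$ in the ten numbers $\ve_{jk}$ with
$1\leq j<k\leq5$. Then $\lambda$ is a non-zero, absolutely bounded integral vector in the space
\[
V:=\Big\{\lambda\in\Q^{10}:\ \sum_{k\neq j}\lambda_{jk}=0\ \text{ for }j=1,\dots,5\Big\}.
\]
The permutation representation of $S_5$ on unordered pairs is the sum of irreducible representations of
dimensions $1$, $4$ and $5$, and $V$ is the last of these. So the vectors $\pi\lambda$ with $\pi\in S_5$ span
$V$. As $K$ is five times transitive, each $\ve^{\pi\lambda}$ is a conjugate of $\ve^\lambda$, and is
therefore small.

The exponent vector of $\rho_{1234}$ lies in $V$. So a positive multiple of it is an integral combination of
the $\pi\lambda$, with absolutely bounded coefficients. Hence $\rho_{1234}$ is small. Every $\rho_{ijkl}$ is
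conjugate to $\rho_{1234}$, and the proof is complete. \qed

\end{document}
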